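# Radó's theorem for CR-mappings in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radó's theorem is proved for CR-functions on $C^1$, and suitable Lipschitz, generic manifolds of any codimension, and for all smooth locally integrable structures. On smooth generic manifolds, preimages of closed complete pluripolar sets under continuous CR-mappings are shown to be removable for bounded CR-functions. No minimality is assumed.

## 1. Introduction

By Radó's theorem, a continuous function which is holomorphic wherever it does not vanish is holomorphic. Rosay and Stout [15] carried this over to CR-functions on strictly pseudoconvex hypersurfaces, and Alexander [1] replaced the value zero by a closed polar set. Chirka [5] treated bounded CR-mappings and pluripolar sets on locally Lipschitz hypersurfaces with the one-sided extension property, and developed the hypersurface case further in [6]. Hounie and Tavares [9] proved the theorem for locally solvable vector fields.

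In higher codimension, Hölder peak sets are removable on globally minimal manifolds ([13], extending [11]). The Radó problem itself is listed as open by Merker and Porten [14, Part VI, §2.7], and I know of no later solution. It is solved here.

Throughout, $M\subset\mathbb C^N$ is generic, of codimension $d\ge1$ and CR-dimension $n=N-d\ge1$. We consider the following situation.

**(H)** $\Sigma\subset M$ is closed, $\Omega=M\setminus\Sigma$, and $E\subset\mathbb C^m$ is a closed complete pluripolar set. The mapping $f:\Omega\to\mathbb C^m$ is bounded and CR, $f\notin E$ almost everywhere, and the essential cluster set of $f$ on $\Sigma$ lies in $E$.

**Theorem 1.** *Let $M$ be a Lipschitz generic manifold of any codimension. Assume (H) and one of the following:*

*(a) $f$ is continuous at almost every point of $\Omega$;*

*(b) $M$ has the wedge extension property at almost every point of $\Omega$.*

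*Then $f$, extended by zero on $\Sigma$, is a CR-mapping on $M$.*

Lipschitz generic manifolds, defined below, include all $C^1$ generic manifolds and all locally Lipschitz hypersurfaces.

A *wedge* at $p$ is a set $V+K$, where $V\subset M$ is a connected neighbourhood of $p$ and $K\subset\mathbb C^N$ is a truncated open convex cone. A holomorphic function $\tilde u$ on it *extends* $u$ if $\tilde u(\cdot+v)\to u$ in measure on $V$ as $v\to0$ in $K$. The *wedge extension property* at $p$ means that, for each neighbourhood $U$ of $p$, the bounded CR-functions on $U$ extend to a common wedge at $p$, and $u\mapsto\tilde u$ is a homomorphism of unital algebras. On smooth manifolds and Lipschitz hypersurfaces the last requirement is automatic, by boundary uniqueness.

As in [5], one may apply Theorem 1 to $(f,g)$ and $E\times\mathbb C$. Thus in case (b) the set $\Sigma$ is removable for every bounded CR-function $g$, and the case $d=1$ contains both theorems of [5]. Case (a) leads to Radó's theorem with no extension hypothesis.

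**Theorem 2.** *Let $M$ be a Lipschitz generic manifold and $E\subset\mathbb C$ a closed polar set, for instance $\{0\}$. A continuous function $f$ on $M$ which is CR outside $f^{-1}(E)$ is CR on $M$. The same holds for continuous solutions of any smooth locally integrable system of complex vector fields.*

On smooth manifolds all bounded measurable CR-functions can be treated.

**Theorem 3.** *Let $M$ be generic of class $C^\infty$, and assume (H). Suppose that $f$ is continuous on $\Omega$, or that $M$ is real-analytic. Then every CR-function of class $L^\infty(\Omega)$, extended by zero, is CR on $M$.*

In particular, (a) and (b) are unnecessary for real-analytic $M$. I do not know whether they can be dropped in general for merely measurable $f$.

The proof shows that $f$ extends holomorphically along small attached discs. We use integrals of Baouendi–Treves type [2] whose kernels grow exponentially in a parameter $k$, together with weights $Q_k(f)$ which beat any given exponential sufficiently near $\Sigma$. The cut-off near $\Sigma$ stays fixed as $k\to\infty$, so no rate of approach of $f$ to $E$ is needed. The resulting estimates lose a factor $C^k$. We remove it by applying them to $\exp(k\lambda\zeta^jf)$ with arbitrary $\lambda$.

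We now fix the terminology. We call $M$ *Lipschitz generic* if near each point, in some complex affine coordinates $Z=(z,w)\in\mathbb C^n\times\mathbb C^d$, it is a graph $\operatorname{Im}w=h(z,\operatorname{Re}w)$ with
$$|h(z,x)-h(z',x')|\le\kappa|x-x'|+\ell|z-z'|,\qquad \alpha:=\arctan\kappa<\frac{\pi}{2d}.$$
For $d=1$ this does not restrict $\kappa$; for $d\ge2$ it implies $\kappa<1$. The condition persists under small linear changes of coordinates.

Put $dZ=dZ_1\wedge\dots\wedge dZ_N$. A bounded function $u$ is *CR* if $\int_Mu\,d\theta\wedge dZ=0$ for all smooth test forms $\theta$ of degree $n-1$. By mollification, Lipschitz coefficients are then allowed. Functions are taken to be Borel, and functions on $\Omega$ are extended by zero to $\Sigma$. A *disc attached to $M$* is a continuous map $A$ of the closed unit disc, holomorphic inside, which sends the unit circle $\mathbb T$ into $M$. Normalized length on $\mathbb T$ is denoted by $dm$.

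## 2. Slices and products

Work near $0\in M$, and extend $h$ to $\mathbb C^n\times\mathbb R^d$ with the same constants. Write $X=\operatorname{Re}Z$ and $t=\operatorname{Im}z$. We identify the point $Z(p)\in M$ with its parameter $p=(z,x)=(X,t)$. On the slice $M_t$ where $t$ is constant,
$$dZ=D\,dX,\qquad D=\det(I+ih_x).$$

Let $Z\cdot Z=\sum Z_j^2$. If $w\ne0$ and $|\operatorname{Im}w|\le\kappa|\operatorname{Re}w|$, then
$$w\cdot w\ne0,\qquad|\arg(w\cdot w)|\le2\alpha<\pi.\tag{1}$$
This is clear for $d=1$. For $\kappa<1$ it follows from $\tan2\alpha=2\kappa/(1-\kappa^2)$. By compactness, for small $a\in(0,1)$ the function $Z\cdot Z$ omits $(-\infty,0]$ at the nonzero points of the cone
$$\mathcal C=\{|\operatorname{Im}z|\le a|\operatorname{Re}Z|,\ \ |\operatorname{Im}w|\le\kappa|\operatorname{Re}w|+a|\operatorname{Re}Z|\}.$$
Consequently
$$|\delta^2+Z\cdot Z|\ge c(\delta^2+|Z|^2)\qquad(Z\in\mathcal C,\ \delta>0).\tag{2}$$
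Rescale $z$ so that $\ell\le a/2$. Then
$$Z(X,t)-Z(X',t')\in\mathcal C\quad\text{whenever }|t-t'|\le a|X-X'|.\tag{3}$$

Let $L_j=\partial/\partial t_j+\sum_l c_{jl}\,\partial/\partial X_l$ be the vector fields annihilating $Z$. Their coefficients are bounded. Suppose that $u$ is bounded and CR, $\psi$ is a Lipschitz cut-off supported in its domain, and $H$ is holomorphic near the relevant part of $\operatorname{supp}\psi$. Testing $u$ against multiples of $\bigwedge_{l\ne j}dt_l$ gives, in the sense of distributions,
$$\frac{\partial}{\partial t_j}\int_{M_t}H\psi u\,dZ=\int_{M_t}Hu\,L_j\psi\,dZ.\tag{4}$$
Thus the integral on the left agrees almost everywhere with a Lipschitz function of $t$.

**Lemma 1.** *The bounded CR-functions on an open subset of $M$ form a Banach algebra.*

*Proof.* Only products need attention. Let $\Gamma_\varepsilon(Z)=c_N\varepsilon^N(\varepsilon^2+Z\cdot Z)^{-N}$, normalized to have integral $1$ over $\mathbb R^N$. The homotopy $\operatorname{Re}Z+i\tau\operatorname{Im}Z$, $0\le\tau\le1$, preserves $\mathcal C$. So (2), (3) and Stokes' theorem give $\int_{M_t}\Gamma_\varepsilon(Y-Z)\,dZ=1$ for $Y\in M_t$.

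Let $u,u'$ be bounded CR-functions, $\theta$ a test form, and $\chi$ a cut-off equal to $1$ near $\operatorname{supp}\theta$. Set
$$F_\varepsilon(Y,t)=\int_{M_t}\Gamma_\varepsilon(Y-Z)\chi u\,dZ,\qquad u_\varepsilon(X,t)=F_\varepsilon(Z(X,t),t).$$
By (2), the $u_\varepsilon$ are uniformly bounded and tend to $\chi u$ at the Lebesgue points of almost every slice. The function $F_\varepsilon$ is holomorphic in $Y$ near $M_t$, and Lipschitz in $t$ by (4). Over $\operatorname{supp}\theta$ its $t$-derivatives are $O(\varepsilon^N)$. Hence $u_\varepsilon$ is Lipschitz and $du_\varepsilon\wedge dZ=O(\varepsilon^N)$ there. Test $u'$ against $u_\varepsilon\theta$ and let $\varepsilon\to0$. ∎

## 3. Reduction to analytic discs

We need Bishop's discs [3] and a Morera theorem in the Lipschitz setting. For a Morera theorem on smooth manifolds see Tumanov [18]. Fix $q$ with $d<q<\pi/(2\alpha)$. The first lemma adapts the classical proof of M. Riesz's inequality.

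**Lemma 2.** *Let $\omega$ be a $\mathbb C^d$-valued function in the disc algebra with $|\operatorname{Im}\omega|\le\kappa|\operatorname{Re}\omega|+\beta$ on $\mathbb T$, where $\beta\ge0$. Then $\|\omega\|_{L^q(\mathbb T)}\le C(\beta+|\operatorname{Re}\omega(0)|)$.*

*Proof.* Subtracting $\operatorname{Re}\omega(0)$, we may assume that it is zero, and also that $\beta>0$. Choose $b>1$ if $d=1$, and $b>(1-\kappa^2)^{-1}$ otherwise. The assumed inequality forces $s=\omega\cdot\omega+b\beta^2$ to omit $(-\infty,0]$ on $\mathbb T$. By the argument principle it omits this ray in the disc. In particular $0<s(0)\le b\beta^2$.

On the cone of pairs $(\omega,\beta)$ satisfying the inequality, $\operatorname{Re}s^{q/2}$ is continuous and homogeneous of degree $q$. By (1) it is positive when $\beta=0$ and $\omega\ne0$. Therefore $|\omega|^q\le C\operatorname{Re}s^{q/2}+C'\beta^q$. Integrate over $\mathbb T$ and use the mean value property. ∎

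For $p=(z_0,x_0)$ and $v\in\mathbb C^n$ we seek an attached disc
$$A_{p,v}(\zeta)=(z_0+\zeta v,\,w(\zeta)),\qquad\operatorname{Re}w(0)=x_0.$$
Lemma 2, applied to differences, shows that it is unique and depends on $(p,v)$ in a Lipschitz way in the Hardy space $H^q$. Comparing it with its rotations and with the constant disc gives
$$\|A_{p,v}-Z(p)\|_{W^{1,q}(\mathbb T)}\le C|v|.\tag{5}$$

For existence, first let $h$ be smooth, and let $\mathsf H$ be the conjugation operator on $\mathbb T$. Consider in $W^{1,q}$ the equation
$$x=x_0-\tau\,\mathsf H[h(z_0+\zeta v,x)],\qquad 0\le\tau\le1.$$
Its linearization is $I+\mathsf H\mu$ with $\mu=\tau h_x$, and this is injective by Lemma 2. The commutator $[\mathsf H,\mu]$ is compact, as one sees by approximating $\mu$ by trigonometric polynomials. So the product of $I+\mathsf H\mu$ and $I-\mathsf H\mu$ is a compact perturbation of the invertible operator $I+\mu^2$. Scaling $\mu$ to zero shows that the linearization has index zero, hence is invertible.

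The set of $\tau$ admitting a solution is therefore open. It is closed by (5) and contains $0$. Thus $A_{p,v}$ exists and depends smoothly on $(p,v)$ in $W^{1,q}$. For Lipschitz $h$, existence follows by mollification and (5).

**Lemma 3.** *Let $u$ be bounded on a neighbourhood $U\subset M$ of $0$, and let $\mathcal N\subset M$ be a null set. Suppose that $u\circ A\in H^\infty$ for every disc $A$ attached to $U$ such that $\mathbb T\cap A^{-1}(\mathcal N)$ is null. Then $u$ is CR near $0$.*

*Proof.* Write $A_p=A_{p,re_1}$ with $r>0$ small. For almost every $p$, the derivative $G=\partial w/\partial x_0$ exists in $H^q$, with uniformly bounded norm. It satisfies $\operatorname{Re}G(0)=I$ and, for real vectors $e$,
$$|\operatorname{Im}Ge|\le\kappa|\operatorname{Re}Ge|\quad\text{a.e. on }\mathbb T.$$
The matrix $G(0)$ is invertible. This is obvious for $d=1$. For $d\ge2$, the mean value property of $Ge\cdot Ge$ gives $|\operatorname{Im}G(0)e|<|e|$ for $e\neq0$. Hence $J_p=\det G$ is a nonzero element of $H^{q/d}$. It follows that $G$, and with it $\operatorname{Re}G$, is invertible almost everywhere on $\mathbb T$.

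For almost every $(z_0,\zeta)$, the map $x_0\mapsto\operatorname{Re}w(\zeta)$ belongs to $W^{1,q}_{\rm loc}$ with $q>d$, and its Jacobian $\det\operatorname{Re}G$ is almost everywhere nonzero. By the area formula, preimages of null sets under $(p,\zeta)\mapsto A_p(\zeta)$ are null. So the hypothesis applies to almost all $A_p$ near $0$, and the chain rule gives $J_p=D(A_p)\det\operatorname{Re}G$.

The same map is at bounded distance from the identity, so it has degree one. The change of variables formula yields
$$\iint\Phi(A_p(\zeta),\zeta)J_p(\zeta)\,dp\,dm=\iint\Phi(p,\zeta)D(p)\,dp\,dm\tag{6}$$
for bounded, compactly supported Borel functions $\Phi$. Take $\Phi$ to be $u$ times a continuous function and use (5). This shows that $u(A_p)J_p\to uD$ weakly in $L^{q/d}_{\rm loc}(dp\,dm)$ as $r\to0$.

Let $\psi$ be a smooth function on $\mathbb C^N$ supported near $0$. Then
$$\iint\zeta\,u(A_p(\zeta))J_p(\zeta)\,\frac{\psi(A_p(\zeta))-\psi(Z(p))}{r}\,dp\,dm=0.\tag{7}$$
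Indeed, the term with $\psi(A_p)$ vanishes by (6). The other vanishes because $u(A_p)J_p\in H^1$.

Suppose $h$ is differentiable at $p$, and let $\xi(p)\in T_p^cM$ have $z$-component $e_1$. By (5), the discs $(A_p-Z(p))/r$ form a precompact family in the uniform norm. Their limits are attached to $T_pM$, so by uniqueness they equal $\zeta\xi(p)$. Thus the quotient in (7) tends boundedly, almost everywhere, to $\zeta\,\partial\psi(\xi)+\bar\zeta\,\bar\partial\psi(\xi)$. In the limit we get $\int u\,\bar\partial\psi(\xi)D\,dp=0$, that is,
$$\int_Mu\,d\psi\wedge d\bar z_2\wedge\dots\wedge d\bar z_n\wedge dZ=0.$$
This holds in all linear coordinates close to the given ones. Finitely many of the corresponding forms $d\bar z_2\wedge\dots\wedge d\bar z_n$ span the constant $(0,n-1)$-forms, so $u$ is CR near $0$. ∎

## 4. Kernels and weights

After a dilation, our data are defined near $P=\{|X|\le3,\ |t|\le3\}$. Put
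$$U=\{|X|<1,\ |t|<a/2\}.$$
Fix a cut-off $\chi(X)$ supported in $|X|<3$ and equal to $1$ for $|X|\le2$. Balls $B(p,\eta)$ are taken in the parameters. We write $\|u\|_S$ for the essential supremum of $|u|$ on $S\cap P$, and $\|u\|=\|u\|_P$.

**Lemma 4.** *There is $C_0\ge1$, and for each $\eta\in(0,1)$ there is $R\geq1$, with the following property. Let $\sigma:P\to[0,1]$ be Lipschitz and vanish near $\Sigma$. Then there are bounded linear operators $S_k$, taking bounded CR-functions on $\Omega$ to holomorphic polynomials of degree $O(k)$, such that*
$$|S_ku(p)-c|\le C_0^k\|\sigma u-c\|_{B(p,\eta)}+\eta^k(\|u\|+|c|)+R^k\|u\|_{\{\sigma\ne1\}}\tag{8}$$
*for all $u$, all $p\in U$, $c\in\mathbb C$ and $k\ge k_0(\eta,\sigma)$.*

It is essential that $C_0$ does not depend on $\eta$, and that $R$ does not depend on $\sigma$.

*Proof.* Let $\mathcal C'=\mathcal C\cap\{|\operatorname{Re}Z|\le4\}$. On this set $Z\cdot Z$ lies in a compact sector, symmetric about $\mathbb R$, which contains no negative number. By Runge's theorem, approximate $\delta^2/(\delta^2+s)$ on that sector by a real polynomial $\beta(s)$ with $\beta(0)=1$. Put $b(Z)=\beta(Z\cdot Z)^2$. By (2), taking $\delta$ small and the approximation good, we obtain
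$$|b|\le C_0/2\ \text{ on }\mathcal C',\qquad|b|\le\eta/2\ \text{ on }\mathcal C'\cap\{|\operatorname{Re}Z|\ge\eta/2\},$$
with $C_0$ independent of $\eta$.

Let $K_k=b^k/\int_{|X|<1}b^k\,dX$. Since $b\ge0$ on $\mathbb R^N$ and $b(0)=1$, the denominator exceeds $(2/3)^k$ for large $k$. On the two sets above, $|K_k|$ is therefore at most $(3C_0/4)^k$ and $(3\eta/4)^k$ respectively. Choose $R$ so that $|K_k|\le(R/2)^k$ on $Z(P)-Z(P)$. Define
$$I_k(Y,t')=\int_{M_{t'}}K_k(Y-Z)\chi\sigma u\,dZ,$$
and let $S_ku(Y)$ be the average of $I_k(Y,t')$ over $|t'|<a/2$.

Let $Y=Z(X,t)\in U$. On $\operatorname{supp}d\chi$ we have $|X-X'|\ge1$, so (3) applies. By (4), the oscillation of $I_k(Y,\cdot)$ on $|t'|<a/2$ is at most
$$C(3\eta/4)^k\|u\|+C_\sigma(R/2)^k\|u\|_{\{\sigma\ne1\}}.$$
For almost every $t$ this bounds $|S_ku(Y)-I_k(Y,t)|$. The exceptional set of $t$ is independent of $Y$, because $I_k$ is a polynomial in $Y$.

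The homotopy of Lemma 1, used over $|X'-X|\le1$, gives
$$\int_{M_t}K_k(Y-Z)\chi\,dZ=1+O((3\eta/4)^k).$$
Subtract $c$ times this integral from $I_k(Y,t)$, and split the result at $|X'-X|=\eta/2$. For large $k$ the constants are absorbed. This gives the bound in (8) at points arbitrarily close to $p$, and hence at $p$ by continuity. ∎

**Lemma 5.** *Let $\mathbb B\subset\mathbb C^m$ be a closed ball and $c\in\mathbb B\setminus E$. There are $C_1\ge1$ and functions $Q_k$, holomorphic on a larger ball, with $|Q_k|\le C_1^k$ on $\mathbb B$ and with the following property. For each $\varepsilon>0$ there are neighbourhoods of $E\cap\mathbb B$ and of $c$ on which, respectively,*
$$|Q_k|\le\varepsilon^k\quad\text{and}\quad|Q_k-1|\le\varepsilon^k\qquad\text{for all large }k.$$

*Proof.* Take an open ball $\mathbb B'\supset\mathbb B$ and a closed ball $G\subset\mathbb B'\setminus E$ centred at $c$. Write $E=\{\varphi=-\infty\}$, with $\varphi$ plurisubharmonic and negative near $\overline{\mathbb B'}$.

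We first make the weight bounded on $G$ by a standard device (compare [7]). Given $j$ and $y\in G$, a small multiple of $\varphi$, finely mollified, is greater than $-2^{-j}$ near $y$ and less than $-1$ on $E\cap\mathbb B'$. A finite maximum of such functions is a negative plurisubharmonic $\varphi_j$ with $\varphi_j>-2^{-j}$ on $G$ and $\varphi_j<-1$ on $E\cap\mathbb B'$.

Let $\gamma$ be a cut-off supported in $G$ and equal to $1$ near $c$. Put
$$\Phi(y)=\sum_j\varphi_j(y)+\log|y-c|+\text{const},$$
with the constant chosen so that $\Phi\ge0$ on $\operatorname{supp}\bar\partial\gamma$. This function is plurisubharmonic and bounded above on $\mathbb B'$, and equals $-\infty$ on $E$ and at $c$.

Hörmander's theorem [8, Theorem 4.4.2] gives $v_k$ with $\bar\partial v_k=\bar\partial\gamma$ and $\int_{\mathbb B'}|v_k|^2e^{-2k\Phi}\le C$, where $C$ is independent of $k$. Set $Q_k=\gamma-v_k$. Near $(E\cap\mathbb B)\cup\{c\}$ the function $v_k$ is holomorphic and $\Phi<\log(\varepsilon/2)$. All the assertions now follow from the mean value inequality. ∎

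## 5. Analytic extension along a disc

**Proposition.** *Assume (H), and let $A$ be a disc attached to $U$. Suppose that, for almost every $\zeta\in\mathbb T$ with $A(\zeta)\in\Omega$, the mapping $f$ is continuous at $A(\zeta)$ and $f(A(\zeta))\notin E$. Then $f\circ A\in H^\infty$.*

*Proof.* If $A(\mathbb T)\subset\Sigma$, then $f\circ A=0$. Otherwise choose $\zeta_0\in\mathbb T$ such that $f$ is continuous at $A(\zeta_0)\in\Omega$ and $c=f(A(\zeta_0))\notin E$.

Apply Lemma 5 with $\mathbb B\supset f(\Omega)$, and put $u_k=Q_k\circ f$ on $\Omega$. These are CR-functions by Lemma 1, and $\|u_k\|\le C_1^k$. By (H), for every $\varepsilon>0$ we have $|u_k|\le\varepsilon^k$ almost everywhere on some fixed neighbourhood of $\Sigma\cap P$, for all large $k$.

There is also a compact neighbourhood $G\subset\Omega$ of $A(\zeta_0)$ on which $|u_k-1|\le(2C_0)^{-k}$ for large $k$. Take a closed arc $I\subset\mathbb T$ with $A(I)\subset\operatorname{int}G$. The hypothesis and conclusion are invariant under automorphisms of the disc. We may therefore assume that $m(I)$ is so close to $1$ that
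$$2^{-m(I)}(C_0C_1)^{1-m(I)}<1.\tag{9}$$

Fix a component $g$ of $f$, an integer $j\ge1$ and $\lambda\in\mathbb C$. Put $\Lambda=\exp(|\lambda|\sup|g|)$. Let $V$ be a neighbourhood of $\Sigma\cap P$ with $\|u_k\|_V\le\Lambda^{-k}$ for large $k$. Take any $\eta$ so small that

- $\eta C_1\Lambda^2\le1/2$;
- $B(A(\zeta),\eta)\subset G$ for $\zeta\in I$;
- $B(A(\zeta),\eta)\subset V$ for those $\zeta\in\mathbb T$ with $A(\zeta)\in\Sigma$.

This determines $R$. Finally, choose $\sigma$ equal to $1$ on $G$ and outside so small a neighbourhood of $\Sigma$ that
$$\|u_k\|_{\{\sigma\ne1\}}\le(2R\Lambda^2)^{-k}\quad\text{for large }k.$$
The functions
$$F_k(\zeta)=S_k\big[u_ke^{k\lambda\zeta^jg}\big](A(\zeta)),\qquad F_k^0(\zeta)=S_k[u_k](A(\zeta))$$
belong to the disc algebra, and $F_k(0)=F_k^0(0)$.

By (8) with $c=1$, we have $|F_k^0-1|\le4\cdot2^{-k}$ on $I$. By (8) with $c=0$, we have $|F_k^0-1|\le4(C_0C_1)^k$ on $\mathbb T$. The two-constants theorem and (9) give
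$$F_k(0)\to1.\tag{10}$$

For $A(\zeta)\in\Omega$ let
$$o_\eta(\zeta)=\|g-g(A(\zeta))\|_{\Omega\cap B(A(\zeta),\eta)},$$
and for $A(\zeta)\in\Sigma$ let $o_\eta(\zeta)=0$. Apply (8) with $c=0$ to $u_ke^{k\lambda\zeta^jg}$. Each of the last two terms is at most $(2\Lambda)^{-k}$. Hence on $\mathbb T$
$$|F_k(\zeta)|\le3(C_0C_1)^k\exp\Big(k\operatorname{Re}\big[\lambda\zeta^jg(A(\zeta))\big]+k|\lambda|\,o_\eta(\zeta)\Big).$$
Where $A(\zeta)\in\Sigma$, this uses $g(A(\zeta))=0$ and the choice of $V$.

Now use $\log|F_k(0)|\le\int\log|F_k|\,dm$, divide by $k$, and let $k\to\infty$. By (10),
$$0\le\log(C_0C_1)+\operatorname{Re}\Big(\lambda\int\zeta^j\,g\circ A\,dm\Big)+|\lambda|\int o_\eta\,dm.$$
The last integral tends to zero with $\eta$, by dominated convergence. Since $C_0C_1$ does not depend on $\lambda\in\mathbb C$, we conclude that $\int\zeta^j\,g\circ A\,dm=0$. This holds for all $j\ge1$, so $g\circ A\in H^\infty$. ∎

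*Proof of Theorem 1(a).* Combine the Proposition with Lemma 3, taking for $\mathcal N$ the set of points of $\Omega$ where $f$ is discontinuous or has its value in $E$. ∎

*Proof of Theorem 2.* A closed polar subset of $\mathbb C$ is complete polar and totally disconnected. Put $\Sigma=f^{-1}(E)$, and apply the Proposition locally to $(f,1)|_\Omega$ and $E\times\mathbb C$. For every disc $A$ attached to $U$, both $(1_\Omega f)\circ A$ and $1_\Omega\circ A$ belong to $H^\infty$.

The latter function is real, hence constant. So either $\mathbb T\cap A^{-1}(\Sigma)$ is null, or $A(\mathbb T)\subset\Sigma$ and $f\circ A$ is constant. In both cases $f\circ A\in H^\infty$, and Lemma 3 applies.

A smooth locally integrable structure has local coordinates $(z,x,s)$ and first integrals $z$, $x+ih(z,x,s)$, with $h$ real and $dh(0)=0$. Add real variables $s'$ and first integrals $s+is'$. The result is a generic manifold, on which a function independent of $s'$ is CR exactly when it solves the original system. If the codimension is zero, multiply by $\mathbb R\subset\mathbb C$. This proves the second assertion. ∎

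## 6. Holomorphic extension into wedges

Following the idea of [5, §2], we push $\Omega$ into the wedges.

**Lemma 6.** *Assume (H), and let $g$ be a bounded CR-function on $\Omega$. Suppose that for almost every $p\in\Omega$ and every small $\varepsilon>0$, both $f$ and $g$ extend to a wedge at $p$ in such a way that*

- *$|\tilde g|\le\|g\|_{L^\infty(\Omega)}$;*
- *the values of $\tilde f$ lie within $\varepsilon$ of the polynomial hull of the essential range of $f|_{B(p,\varepsilon)}$.*

*Then $g$, extended by zero, is CR on $M$.*

*Proof.* Work in a chart around $0\in\Sigma$, and for each such $p$ take $\varepsilon\le\operatorname{dist}(p,\Sigma)/2$. By Vitali's theorem, almost all of $\Omega$ in the chart is covered by disjoint small closed balls $B_i\subset B(p_i,\varepsilon_i)$, each lying in the edge of the corresponding wedge.

Let $\beta_i$ be the distance to the complement of $B_i$, and take $v_i$ in the cone of that wedge. If $\sup|v_i|$ is small, then
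$$\Theta(Z)=Z+\sum_i\beta_i(Z)v_i$$
is a small Lipschitz perturbation of the identity which fixes $\Sigma$. So $M'=\Theta(M)$ is Lipschitz generic. Define $(f',g')$ on $M'$ by the wedge extensions on the sets $\Theta(\operatorname{int}B_i)$, and by $(f,g)$ elsewhere. This mapping is bounded and is continuous at almost every point of $M'\setminus\Sigma$. We check (H) for it and $E\times\mathbb C$.

Write $E=\{\varphi=-\infty\}$ with $\varphi$ plurisubharmonic. In each wedge $\varphi\circ\tilde f\not\equiv-\infty$, since $E$ is closed and $f\notin E$ almost everywhere. Hence $\tilde f^{-1}(E)$ is null in $\mathbb C^N$. By Fubini's theorem, almost every choice of the $v_i$ makes $f'\notin E$ almost everywhere on $M'\setminus\Sigma$.

For a closed ball $\mathbb B\supset f(\Omega)$, the set $E\cap\mathbb B$ is polynomially convex, because polynomial and plurisubharmonic hulls coincide. So compact sets sufficiently near it have hulls near it. The cluster set of $f'$ on $\Sigma$ therefore lies in $E$.

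Let $\theta$ be a test form supported near $0$. The form $\tilde g\,d\theta\wedge dZ$ is closed in the wedge. Apply Stokes' theorem to the chain $Z+(\delta+\tau\beta_i(Z))v_i$, where $Z\in B_i$ and $0\le\tau\le1$. Letting $\delta\downarrow0$ and summing over $i$ gives
$$\int_{M'}g'\,d\theta\wedge dZ=\int_Mg\,d\theta\wedge dZ,$$
and likewise for $f$. In particular $(f',g')$ is CR on $M'\setminus\Sigma$ near $0$. By Theorem 1(a), the left side vanishes for every $\theta$ supported near $0$. Hence so does the right side. ∎

*Proof of Theorem 1(b).* Evaluation at a point of the wedge is a character of the Banach algebra of bounded CR-functions on $B(p,\varepsilon)$, so it has norm one. Thus $\tilde f$ takes values in the polynomial hull of the essential range of $f|_{B(p,\varepsilon)}$. Apply Lemma 6 to each component $g$ of $f$. ∎

## 7. Removability of $\Sigma$

It remains to prove Theorem 3. The *CR-orbit* of a point is the set of points reached from it by composing flows of sections of $T^cM$. We use three facts about smooth, locally embeddable CR-manifolds.

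**(O1)** [16] Orbits are immersed CR-submanifolds whose tangent spaces contain $T^cM$. These tangent spaces are spanned by the images of $T^cM$ under composed flows of any family of local sections spanning $T^cM$. The orbits of maximal dimension foliate an open set.

**(O2)** (Jöricke, Porten; see [13, Theorem 1.1].) A bounded function is CR if and only if it is CR on almost every orbit, that is, outside a null union of orbits. Also, by Fubini's theorem in the local product charts of [13, §1], a null set meets almost every orbit in a null subset of that orbit.

**(O3)** ([10], [12]; see [13], [14] for integrable functions.) If there is only one orbit, then in any local generic embedding the bounded CR-functions extend, with the same bound, to a wedge at each point. Continuous ones extend continuously up to the edge.

Let $g\in L^\infty(\Omega)$ be CR. By (O2), almost every orbit of $M$ inherits the hypotheses on $f$ and $g$, and it suffices to work on such an orbit. So assume that $M$ is a single orbit, locally embedded as a generic manifold, and that $\Omega\ne\emptyset$. If it is a complex manifold, apply Theorem 1(a) to $(f,g)$ on $M\times\mathbb R$.

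If $M$ is real-analytic, then by Nagano's theorem the brackets of sections of $T^cM$ span $TM$ everywhere. Every connected open subset is then a single orbit. By (O3), Theorem 1(b) applies to $(f,g)$.

Now let $M$ be smooth and $f$ continuous on $\Omega$. Let $\Omega_0$ be the union of the orbits of $\Omega$ of maximal dimension. We show that $\Omega\setminus\Omega_0$ is null and that these orbits are open.

*Step 1. A bounded CR-function $u$ on $\Omega$, whose extension by zero vanishes on a nonempty open subset of $M$, is zero.*

Otherwise $F=\operatorname{supp}u$ is a nonempty proper closed set, so it is not invariant under the flows of sections of $T^cM$. By Bony's theorem [4], a closed set is invariant under a smooth vector field that is orthogonal to all its exterior normals. Hence there are a point $0\in F$ and a smooth real function $\rho$ with $\rho(0)=0$, $\rho\ge0$ on $F$ near $0$, and $d\rho|_{T_0^cM}\ne0$.

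Choose linear coordinates with $dh(0)=0$ and $d\rho(0)=dt_1$. After a dilation, $F\cap P\subset\{t_1>-a/4\}$. We may take $\kappa$ and $a$ so small that $\operatorname{Re}(Z\cdot Z)\ge|\operatorname{Re}Z|^2/2$ on $\mathcal C$.

Pick $p_0\in F\cap U\cap\Omega$, and let $u_k=Q_k\circ f$ with $c=f(p_0)$. Then $u_k\to1$ uniformly on some ball $B(p_0,2\eta)\Subset\Omega\cap U$. Consider
$$I_k(Y,t')=\Big(\frac{k\tau}{\pi}\Big)^{N/2}\int_{M_{t'}}e^{-k\tau(Y-Z)\cdot(Y-Z)}\chi\sigma u_ku\,dZ.$$
Fix $\tau$ with $C_1e^{-\tau\eta^2/2}<1$. The kernel is at most $R^k$ on $Z(P)-Z(P)$ for some $R$. Choose $\sigma$ vanishing near $\Sigma$, equal to $1$ on $B(p_0,2\eta)$, and such that $\|u_k\|_{\{\sigma\ne1\}}\le(2R)^{-k}$ for large $k$.

By (3) and (4), for $Y\in U$ the gradient of $I_k(Y,\cdot)$ tends to zero uniformly on $|t'|<a/2$. Since $I_k=0$ for $t_1'<-a/4$, we get $I_k\to0$. On the other hand, the Gaussians are an approximate identity on each slice, and by the choice of $\tau$ their tails absorb the growth of $u_k$. So $I_k(Z(p),t)\to u(p)$ for almost every $p=(X,t)\in B(p_0,\eta)$. This contradicts $p_0\in F$, and Step 1 is proved.

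Apply it to $1_\Omega$ and to $1_{\Omega\setminus\Omega_0}$, which is CR on $\Omega$ by (O2). We find that $\Sigma$ is nowhere dense and $\Omega\setminus\Omega_0$ is null. In particular, $\Omega_0$ is dense in $M$.

*Step 2. The tangent spaces of the orbits define a CR-mapping.*

For $p\in\Omega_0$, let $\mathcal T_p$ be the tangent space to its orbit in $\Omega$, and put $\mathcal V_p=\mathcal T_p+i\mathcal T_p$. Since $\mathcal T_p\supset T_p^cM$, we have $\mathcal V_p\cap T_pM=\mathcal T_p$.

The map $p\mapsto\mathcal V_p$ into the Grassmannian is smooth and CR. Indeed, along an orbit choose a maximal independent set of the differentials $dZ_j$, and write the others as $dZ_l=\sum_jc_{lj}\,dZ_j$. The $c_{lj}$ are Grassmann coordinates of $\mathcal V$, and $\sum_jdc_{lj}\wedge dZ_j=0$ shows that they are CR.

Work in a chart where $dh$ is small. Let $\Pi(p):\mathbb C^N\to\mathbb C^d$ be the linear map with kernel $\mathcal V_p$ for which $w\mapsto\Pi(p)(0,w)$ is a projection, orthogonal with respect to the bilinear form $w\cdot w$. It depends holomorphically on $\mathcal V_p$. When $dh(p)=0$, it is a real orthogonal projection of the $w$-component. By compactness of the real Grassmannian, for small $dh$ the map $\Pi$ is well defined and bounded, and
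$$|\operatorname{Im}\Pi(p)\xi|\le\tfrac12|\operatorname{Re}\Pi(p)\xi|\qquad(\xi\in T_pM).\tag{11}$$

Put $\Pi=0$ off $\Omega_0$. By (O2), it is CR on the part of $\Omega$ in the chart, and it is continuous almost everywhere there. Apply the Proposition to $(f,\Pi)$, using the null-set property established in the proof of Lemma 3. For each small $v$ we obtain $\Pi\circ A_{p,v}\in H^\infty$ for almost every $p$ near $0$.

*Step 3. The orbits in $\Omega_0$ are open.*

We use Tumanov's approximation of complex tangential curves by chains of discs [17]. Say that a local diffeomorphism $\Psi$ of $M$ *preserves* $\mathcal T$ if $d\Psi(\mathcal T_p)=\mathcal T_{\Psi(p)}$ whenever $p,\Psi(p)\in\Omega_0$. Since $\Omega_0$ is open and dense, this property survives composition and $C^1$ limits.

For small $v$, the maps $p\mapsto A_{p,v}(\pm1)$ are local diffeomorphisms. We claim that $\Psi_v:A_{p,v}(1)\mapsto A_{p,v}(-1)$ preserves $\mathcal T$. By continuity it suffices to consider discs $A=A_{p,v}$ with $A(\pm1)\in\Omega_0$ and $\Pi\circ A\in H^\infty$.

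Let $\dot A$ be a directional derivative of $A_{p,v}$ in $p$ with $\dot A(1)\in\mathcal T_{A(1)}$. Then $\omega=(\Pi\circ A)\dot A$ belongs to $H^\infty$. As $\kappa$ is small, we may take $q\ge4$, so $A$ and $\dot A$ are Hölder of order $3/4$. Since $\Pi$ is smooth near $A(1)$ and $\omega(1)=0$, we have
$$|\omega(\zeta)|\le C|1-\zeta|^{3/4}$$
on $\mathbb T$. The same holds in the disc, because $1-\zeta$ is outer.

By (11), the harmonic function $\operatorname{Re}(\omega\cdot\omega)$ is nonnegative, and along the radius to $1$ it is $O((1-r)^{3/2})$. Harnack's inequality makes it zero, and then $\omega=0$ by (11). Since $\omega$ is continuous on $\mathbb T$ near $-1$, we get $\dot A(-1)\in\mathcal T_{A(-1)}$. This proves the claim.

The rescaling in the proof of Lemma 3 shows that $\frac{d}{ds}\Psi_{sv}|_{s=0}=-2\xi_v$, where $\xi_v$ is the section of $T^cM$ with $z$-component $v$. The iterates $(\Psi_{sv/j})^j$ therefore converge in $C^1$ to the flow of $-2\xi_v$. So these flows and their compositions preserve $\mathcal T$.

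By (O1), at a point $p\in\Omega_0$ the space $T_pM$ is spanned by the images of $T^cM$ under finitely many such compositions $\Psi_i$. Moving $p$ slightly, we may assume that all $\Psi_i^{-1}(p)$ lie in $\Omega_0$. Then $\mathcal T_p=T_pM$. Hence the orbits of maximal dimension are open.

By (O3), $f$ and $g$ now extend to a wedge at each point of $\Omega_0$, with $|\tilde g|\le\|g\|_{L^\infty(\Omega)}$ and with $\tilde f$ continuous up to the edge. Shrinking the wedge at $p$ makes $\tilde f$ as close to $f(p)$ as we wish. Since $\Omega\setminus\Omega_0$ is null, Lemma 6 applies, and Theorem 3 is proved. ∎

## References

1. H. Alexander, *Removable sets for CR functions*, in: Several Complex Variables (Stockholm, 1987/88), Math. Notes 38, Princeton, 1993.
2. M. S. Baouendi, F. Treves, *A property of the functions and distributions annihilated by a locally integrable system of complex vector fields*, Ann. of Math. 113 (1981).
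3. E. Bishop, *Differentiable manifolds in complex Euclidean space*, Duke Math. J. 32 (1965).
4. J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969).
5. E. M. Chirka, *Radó theorem and its generalization for CR-mappings*, arXiv:math/9210201.
6. E. M. Chirka, *Radó's theorem for CR-mappings of hypersurfaces*, Russian Acad. Sci. Sb. Math. 82 (1995), 243–259.
7. M. Colţoiu, *Complete locally pluripolar sets*, J. Reine Angew. Math. 412 (1990).
8. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
9. J. Hounie, J. Tavares, *Radó's theorem for locally solvable vector fields*, Proc. Amer. Math. Soc. 119 (1993).
10. B. Jöricke, *Deformation of CR-manifolds, minimal points and CR-manifolds with the microlocal analytic extension property*, J. Geom. Anal. 6 (1996).
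11. A. M. Kytmanov, C. Rea, *Elimination of $L^1$ singularities on Hölder peak sets for CR functions*, Ann. Scuola Norm. Sup. Pisa 22 (1995), 211–226.
12. J. Merker, *Global minimality of generic manifolds and holomorphic extendibility of CR functions*, Internat. Math. Res. Notices (1994); arXiv:math/0411592.
13. J. Merker, E. Porten, *On removable singularities for integrable CR functions*, Indiana Univ. Math. J. 48 (1999); arXiv:math/9902040.
14. J. Merker, E. Porten, *Holomorphic extension of CR functions, envelopes of holomorphy, and removable singularities*, Int. Math. Res. Surv. (2006); arXiv:math/0701531.
15. J.-P. Rosay, E. L. Stout, *Radó's theorem for CR-functions*, Proc. Amer. Math. Soc. 106 (1989), 1017–1026.
16. H. J. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. 180 (1973).
17. A. Tumanov, *Connections and propagation of analyticity for CR functions*, Duke Math. J. 73 (1994).
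18. A. Tumanov, *Thin discs and a Morera theorem for CR functions*, Math. Z. 226 (1997).
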